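\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cel}{cel}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{$C^*$ exponential length of commutator unitaries, real rank zero and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cel_{CU}(A)$ be the supremum of the exponential length on the closed commutator subgroup of $U_0(A)$. We prove that $\cel_{CU}(A)\geq 2\pi$ for every unital $C^*$-algebra $A$ which has no finite dimensional representation and is not of real rank zero. We prove the upper bound $\cel_{CU}(A)\leq 2\pi$ for all unital $AH$ algebras with slow dimension growth and all unital pure $C^*$-algebras whose quasitraces are traces, simple or not. For these algebras, which include the unital exact $\cZ$-stable ones, $\cel_{CU}(A)$ is $\pi$ in the real rank zero case and $2\pi$ otherwise. We also show that the upper bound fails without comparison, and without the assumption on quasitraces.
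\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a unital $C^*$-algebra, and $U_0(A)$ is the group generated by the unitaries $e^{ih}$ with $h=h^*\in A$. The following invariant is due to Ringrose \cite{Ringrose}.

\begin{defn}
The exponential length of $u\in U_0(A)$ is
$$
\cel(u)=\inf\Big\{\sum_{j=1}^k\|h_j\|: u=e^{ih_1}\cdots e^{ih_k},\ h_j=h_j^*\Big\}.
$$
Its supremum over $U_0(A)$ is written $\cel(A)$.
\end{defn}

Lin \cite{Lin1} showed that $\cel(A)\leq\pi$ when $A$ has real rank zero. Phillips \cite{Phillips02} showed that $\cel(\mathcal O_\infty\otimes D)\leq 2\pi$ for every $D$. In the presence of traces, the determinant often forces $\cel(A)=\infty$ \cite{Phillips95}. One therefore restricts attention to commutators.

\begin{defn}
Let $CU(A)$ be the norm closure of the commutator subgroup of $U_0(A)$, and let $\cel_{CU}(A)$ be the supremum of $\cel$ over $CU(A)$.
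\end{defn}

\begin{defn}
A unital $AH$ algebra has slow dimension growth if it is a unital inductive limit of algebras $A_m=\bigoplus_jP_{m,j}M_{[m,j]}(C(X_{m,j}))P_{m,j}$, where the $X_{m,j}$ are connected finite simplicial complexes, the $P_{m,j}$ are projections, and
$$
\lim_{m\to\infty}\max_j\frac{\dim X_{m,j}+1}{\rank P_{m,j}}=0.
$$
\end{defn}

This condition is implied by the one used in \cite{LLR}. The closest earlier results are the following.

\medskip\noindent{\bf Theorem A} (Lin \cite[Theorem 4.6]{Lin2}, in the form quoted in \cite{LLR}). If $A$ is simple and $\cZ$-stable, and $A\otimes UHF$ is an $AH$ algebra with slow dimension growth, then $\cel_{CU}(A)\leq2\pi$.

\medskip\noindent{\bf Theorem B} (C.~G. Li, L. Li and Vel\'azquez Ruiz \cite{LLR}).
\begin{enumerate}
\item An $AH$ algebra with slow dimension growth, in the sense of \cite{LLR}, which is not of real rank zero has $\cel_{CU}\geq 2\pi$.
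\item An $AH$ algebra with the ideal property and no dimension growth has $\cel_{CU}\leq2\pi$, with equality if it is not of real rank zero.
\item $\cel_{CU}(M_k(\cZ))=2\pi$, where $\cZ$ is the Jiang--Su algebra.
\end{enumerate}

\medskip
The abstract of \cite{LLR} states equality in (1), but the upper bound is obtained there only in the cases covered by Theorem A and by (2). Earlier, Pan and Wang \cite{PanWang} had found a simple $AI$ algebra with $\cel_{CU}\geq2\pi$, and had announced an upper bound for $M_n(C(X))$ with $n$ large. Recently Elliott, Li and Niu \cite{ELN} used classification of embeddings to show that $\cel_{CU}$ is $\pi$ or $2\pi$ for a class of simple, exact, monotracial reduced free products.

Our main theorem removes the inductive limit structure and the dimension hypothesis from Theorem B(1). \emph{If $A$ has no finite dimensional representation and is not of real rank zero, then $\cel_{CU}(A)\geq2\pi$.} Theorem \ref{T:main} also gives the optimal constant when finite dimensional representations are present. Along the way we show that an arbitrary unital $C^*$-algebra has real rank zero if and only if $\cel(A)<2\pi$.

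We then derive the matching upper bound from comparison of positive elements (Theorem \ref{T:upper}). The two bounds give
$$
\cel_{CU}(A)=\begin{cases}\pi,&\text{if $A$ has real rank zero},\\ 2\pi,&\text{otherwise},\end{cases}
$$
for every unital $AH$ algebra with slow dimension growth, and for every unital pure $C^*$-algebra whose quasitraces are traces (Theorem \ref{T:value}). Simplicity, nuclearity and the ideal property are not assumed, and no classification theorem is used.

Section 2 collects notation and known facts. The lower bound is proved in Section 3 and the upper bound in Section 4. Section 5 shows that $\cel_{CU}$ is infinite for a simple $AH$ algebra, and also for $C([0,1],B)$ whenever $B$ has a quasitrace which is not a trace.

\section{Notations and some known results}

Let $T(A)$ be the space of tracial states. Conditions imposed on all $\tau\in T(A)$ are vacuous if $T(A)$ is empty. We extend $\tau$ to $M_n(A)$ with $\tau(1_n)=n$, and then normally to the bidual. For normal $a\in M_n(A)$, let $\chi_S(a)$ be the spectral projection in the bidual, and put $\mu_{\tau,a}(S)=\tau(\chi_S(a))$. For $a\geq0$, put $d_\tau(a)=\mu_{\tau,a}((0,\infty))$ and $\her(a)=\overline{aM_n(A)a}$. A projection of $M_n(A)$ lies in $\her(a)$ exactly when it is dominated by $\chi_{(0,\infty)}(a)$.

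The function $\tau\mapsto\mu_{\tau,a}(S)$ is lower semicontinuous for open $S$ and upper semicontinuous for closed $S$. We use Dini's theorem in the following form, and in its mirror image: if upper semicontinuous functions on a compact space decrease to a limit strictly below a continuous function, then one of them is strictly below that function.

We write $a\precsim b$ for Cuntz subequivalence. If $a\precsim b$ and $\eps>0$, then there is $x$ with
\begin{equation}\label{E:rordam}
x^*x=(a-\eps)_+,\qquad xx^*\in\her(b)
\end{equation}
(see \cite[Proposition 2.4]{Rordam92}). Quasitrace always means normalized $2$-quasitrace.

An element is full if it lies in no proper closed ideal. Full elements form an open set. If $s\in A_+$ is full, then $\inf_\tau\tau(s)>0$. Moreover, for each $n$ there are rows $x_1,\dots,x_l\in M_{1,n}(A)$, with entries in $\overline{sA}$, such that $\sum x_i^*x_i=1_n$. Hence
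\begin{equation}\label{E:theta}
\Theta:M_n(A)\to\her(s),\qquad \Theta(k)=\sum_i x_ikx_i^*,
\end{equation}
is a bounded positive map with $\tau(\Theta(k))=\tau(k)$ for all $\tau\in T(A)$.

\begin{prop}[see \cite{Ringrose}]\label{P:cel}
Let $u,v\in U_0(A)$.
\begin{enumerate}
\item $\cel(uv)\leq\cel(u)+\cel(v)$ and $\cel(u^*)=\cel(u)$.
\item If $\|u-v\|<2$, then $|\cel(u)-\cel(v)|\leq2\arcsin(\|u-v\|/2)\leq\frac\pi2\|u-v\|$.
\item If $\cel(u)<L\pi$ for an integer $L\geq1$, then $u=e^{2\pi ic_1}\cdots e^{2\pi ic_L}$ with $c_j=c_j^*$ and $\|c_j\|<\frac12$.
\end{enumerate}
\end{prop}

For (3), split $u$ into $L$ factors of length less than $\pi$. Such a factor moves all unit vectors by an angle bounded away from $\pi$, so $-1$ is not in its spectrum.

Let $U_\Delta(A)$ be the group of all products $e^{ih_1}\cdots e^{ih_k}$, with $h_j=h_j^*$, such that $\sum_j\tau(h_j)=0$ for every $\tau\in T(A)$. The next fact is standard.

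\begin{prop}\label{P:CU}
$CU(A)$ is the closure of $U_\Delta(A)$.
\end{prop}

\begin{proof}
Commutators of elements of $U_0(A)$ lie in $U_\Delta(A)$. Conversely, by Trotter's formula, $h\mapsto e^{ih}CU(A)$ is a continuous homomorphism from $A_{sa}$ to $U_0(A)/CU(A)$. Its kernel contains the closed real span of the elements $vhv^*-h$, $v\in U_0(A)$. A bounded hermitian functional vanishing on this span is tracial, and so are its positive and negative parts. By the Hahn--Banach theorem, the span therefore contains every self-adjoint element annihilated by $T(A)$.
\end{proof}

\begin{prop}[\cite{BP1,BP2}]\label{P:BP}
A $C^*$-algebra has real rank zero if and only if each hereditary subalgebra has an approximate unit of projections, not necessarily increasing. Real rank zero is invariant under Morita equivalence. Every $C^*$-algebra $A$ has a largest closed ideal $I_0(A)$ of real rank zero.
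\end{prop}

By an \emph{$n$-cone} in a $C^*$-algebra we mean the elements $c_j=\phi(\iota\otimes e_{jj})$, $1\leq j\leq n$, where $\phi$ is a $*$-homomorphism from $C_0((0,1])\otimes M_n$ to that algebra and $\iota(t)=t$. The $c_j$ are mutually orthogonal and generate the same closed ideal. Their hereditary subalgebras are isomorphic by trace preserving isomorphisms. In particular, $d_\tau(c_1)\leq1/n$ for an $n$-cone in $A$.

\begin{prop}[Glimm's lemma; see {\cite[Proposition 3.10]{RR}}]\label{P:glimm}
If $\varrho$ is an irreducible representation of $A$ of dimension at least $n$, there is an $n$-cone in $A$ with $\varrho(c_1)\neq0$.
\end{prop}

\begin{defn}
$A$ has the \emph{Global Glimm Property} if for all $a\in A_+$, $n\geq2$ and $\eps>0$ there is an $n$-cone in $\her(a)$ such that $(a-\eps)_+$ lies in the closed ideal generated by $c_1$. It is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible.
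\end{defn}

Every $\cZ$-stable algebra is pure (\cite{Rordam04}, \cite[Proposition 5.2]{APTV}). Every pure algebra has the Global Glimm Property \cite[Theorem 3.6]{TV}, and hence has no finite dimensional representation.

\section{Main Theorem}

The key observation is that a path of length less than $2\pi$ produces a projection.

\begin{lem}\label{L:projection}
Let $a\in A$ with $0\leq a\leq1$. If $\cel(e^{2\pi ia})<2\pi$, then there is a projection $p\in A$ with
$$
\chi_{\{1\}}(a)\leq p\leq\chi_{(0,1]}(a).
$$
\end{lem}

\begin{proof}
Put $u=e^{2\pi ia}$. By Proposition \ref{P:cel}(3), $u=ww'$ for unitaries $w,w'$ with $1+w$ and $1+w'$ invertible. Then $u+w=w(w'+1)$ is invertible, and $w=(1+iy)(1-iy)^{-1}$ for some $y=y^*\in A$.

Put $c=\cos\pi a$, $s=\sin\pi a\geq0$ and $\omega=e^{i\pi a}=c+is$. We have
$$
(u+w)(1-iy)=(u+1)-i(u-1)y=2\omega(c+sy)=2\omega^2\big(1+\omega^*s(y-i)\big).
$$
Recall that $1+XY$ is invertible if and only if $1+YX$ is. Apply this with $X=s^{1/2}$ and $Y=\omega^*s^{1/2}(y-i)$. It follows that the self-adjoint element
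$$
z=c+s^{1/2}ys^{1/2}=\omega\big(1+\omega^*s^{1/2}(y-i)s^{1/2}\big)
$$
is invertible. So $p=\chi_{(-\infty,0)}(z)$ belongs to $A$. Since $\sin\pi t$ vanishes at $0$ and $1$,
$$
z\chi_{\{0\}}(a)=\chi_{\{0\}}(a),\qquad z\chi_{\{1\}}(a)=-\chi_{\{1\}}(a).
$$
Hence $p\chi_{\{0\}}(a)=0$ and $p\chi_{\{1\}}(a)=\chi_{\{1\}}(a)$.
\end{proof}

\begin{cor}\label{C:gap}
If a hereditary subalgebra $B$ of $A$ is not of real rank zero, there is a positive contraction $a\in B$ with $\cel(e^{2\pi ia})=2\pi$. In particular, $A$ has real rank zero if and only if $\cel(A)<2\pi$.
\end{cor}

\begin{proof}
Suppose there is no such $a$. Then Lemma \ref{L:projection} applies to every positive contraction in $B$. Given $b\in B_+$ and $\eps>0$, apply it to $a=\min(1,b/\eps)$. We obtain a projection $p\in\her(b)$ with $\|b-pb\|\leq\eps$. Thus every hereditary subalgebra of $B$ has an approximate unit of projections, and $B$ has real rank zero. The last assertion follows from the case $B=A$ and Lin's theorem \cite{Lin1}.
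\end{proof}

The test unitary below has the same shape as those in \cite{PanWang,LLR}.

\begin{thm}\label{T:main}
Let $A$ be a unital $C^*$-algebra. If $A/I_0(A)$ has an irreducible representation of dimension at least $n$, then
$$
\cel_{CU}(A)\geq2\pi\Big(1-\frac1n\Big).
$$
In particular, if $A$ has no finite dimensional representation and is not of real rank zero, then $\cel_{CU}(A)\geq2\pi$.
\end{thm}

\begin{proof}
By Proposition \ref{P:glimm}, there is an $n$-cone $c_1,\dots,c_n$ in $A$ with $c_1\notin I_0(A)$. The closed ideal generated by $c_1$ is then not of real rank zero. It is Morita equivalent to $\her(c_1)$, so $\her(c_1)$ is not of real rank zero either. Corollary \ref{C:gap} gives a positive contraction $a_1\in\her(c_1)$ with $\cel(e^{2\pi ia_1})=2\pi$.

Let $a_j$ be the copy of $a_1$ in $\her(c_j)$, and put
$$
b=\frac1n(a_1+\cdots+a_n),\qquad u=e^{2\pi ia_1}e^{-2\pi ib}.
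$$
Since $\tau(b)=\tau(a_1)$ for all $\tau\in T(A)$, we have $u\in CU(A)$. Since the $a_j$ are orthogonal, $\|b\|\leq1/n$. Therefore $\cel(u)\geq2\pi-2\pi/n$.

Under the hypotheses of the last assertion, $A/I_0(A)$ is nonzero and its irreducible representations are infinite dimensional. So $n$ is arbitrary.
\end{proof}

\begin{rem}\label{R:sharp}
The constant is optimal for every $n$, because $\cel_{CU}(M_n(C([0,1])))=2\pi(1-1/n)$ by \cite[Proposition 3.11]{LLR}.

If $A$ has real rank zero and is not commutative, then $\cel_{CU}(A)=\pi$. The upper bound is in \cite{Lin1}. For the lower bound, take a nonzero $2$-cone and put $k=(c_1-c_2)/\|c_1\|$. Then $e^{i\pi k}$ lies in $CU(A)$ and has $-1$ in its spectrum.
\end{rem}

\section{Exponential length in $C^*$-algebras with comparison}

We need comparison only against full elements.

\begin{defn}
$A$ has \emph{property} (C) if the following holds for all $n$ and all $a,b\in M_n(A)_+$. If $b$ is full, and there is $\gamma>0$ with $d_\tau(a)+\gamma\leq d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.
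\end{defn}

The plan is to approximate $u\oplus1_{N-1}$ by a single exponential $e^{2\pi ih}$ with $0\leq h\leq1$. Comparison will provide a projection $q$ interpolating the spectral projections of $h$. The segment from $q$ to $h$ then gives a path of length at most $2\pi$, which can be compressed back to $A$.

The first lemma holds in every unital $C^*$-algebra. The triangular factorization in its proof is modelled on the classical one for a product of reflections.

\begin{lem}\label{L:log}
Let $u=e^{2\pi ia_1}\cdots e^{2\pi ia_N}$, where $a_j=a_j^*\in A$ and $\Sp(a_j)\subset(0,1)$. For every $\eta>0$ there is $h=h^*\in M_N(A)$ with $\Sp(h)\subset(0,1)$ such that
$$
\|e^{2\pi ih}-u\oplus1_{N-1}\|<\eta,\qquad \tau(h)=\sum_j\tau(a_j)\quad(\tau\in T(A)).
$$
\end{lem}

\begin{proof}
Put $w_j=e^{2\pi ia_j}$, so that $w_j-1$ is invertible. Let $\mathcal G$ be the connected manifold of matrices $G\in GL_N(\bC)$ whose columns $\xi_1,\dots,\xi_N$ are unit vectors. For $G\in\mathcal G$, put $P_j=\xi_j\xi_j^*$ and define unitaries in $A\otimes M_N$ by
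$$
W_j=1+(w_j-1)\otimes P_j,\qquad W=W_1\cdots W_N.
$$
For $j_1<\dots<j_r$, the product $P_{j_1}\cdots P_{j_r}$ is a scalar multiple of $\xi_{j_1}\xi_{j_r}^*$. Expanding $W$ therefore gives $W-1=GXG^*$, where $X\in M_N(A)$ is upper triangular with diagonal entries $w_j-1$. So $W-1$ is invertible. Hence $W=e^{2\pi ih}$ for a unique self-adjoint $h=h(G)$ with spectrum in $(0,1)$, and $h$ depends smoothly on $G$.

Along a smooth path in $\mathcal G$,
$$
2\pi i\,\frac{d}{dt}\tau(h)=\tau(W^{-1}\dot W)=\sum_j\tau(W_j^{-1}\dot W_j)=0,
$$
because $\Tr(\dot P_j)=\Tr(P_j\dot P_j)=0$. So $\tau(h)$ does not depend on $G$. At $G=1$ we have $h=\diag(a_1,\dots,a_N)$. Finally, $W$ tends to $u\oplus1_{N-1}$ as all the $\xi_j$ tend to the first basis vector.
\end{proof}

\begin{lem}\label{L:interpolate}
Suppose that $A$ has \textup{(C)}. Let $h\in M_N(A)$ with $0\leq h\leq1$, let $1\leq m\leq N$ be an integer, and let $0<\alpha<\beta<\beta'<1$. Let $e$ be a full positive element with support projection $\chi_{(\alpha,\beta)}(h)$. Suppose that for some $\gamma>0$ and all $\tau\in T(A)$,
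$$
\mu_{\tau,h}((\beta,1])+\gamma\leq m\leq d_\tau(e)+\mu_{\tau,h}([\beta',1])-\gamma.
$$
Then there is a projection $q\in M_N(A)$ with $\chi_{[\beta',1]}(h)\leq q\leq\chi_{(\alpha,1]}(h)$.
\end{lem}

\begin{proof}
Put $p=1_m\oplus0_{N-m}$ and $F=\chi_{[\beta',1]}(h)$. Let $f(t)=\min\{2,2(t-\beta)_+/(\beta'-\beta)\}$. By the first inequality and (C), $f(h)\precsim p$. By \eqref{E:rordam}, there is $x$ with $x^*x=(f(h)-1)_+$ and $xx^*\in pM_N(A)p$. Note that $x$ is a contraction, $x^*xF=F$ and $x^*xe=0$. Thus
$$
d_\tau(p-xx^*)=m-\mu_{\tau,x^*x}(\{1\})\leq m-\tau(F)\leq d_\tau(e)-\gamma.
$$
By (C) and \eqref{E:rordam} again, there is $y$ with $yy^*=(p-xx^*-\frac12)_+$ and $y^*y\in\her(e)$.

Put $z=x+y$. Since $xy^*=0$, we have $zz^*=xx^*+yy^*\geq\frac12p$, so $zz^*$ is invertible in $pM_N(A)p$. Hence the support projection $q$ of $z^*z$ belongs to $M_N(A)$. Both $x$ and $y$ annihilate $\chi_{[0,\alpha]}(h)$, so $q\leq\chi_{(\alpha,1]}(h)$.

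Finally, $yF=0$. Also $(p-xx^*)xF=0$, which gives $y^*xF=0$. Therefore $z^*zF=x^*xF=F$, and so $F\leq q$.
\end{proof}

To apply this lemma, we must arrange that $h$ has uniformly small spectral mass near $\beta$. This is the purpose of the next three results. They are in the spirit of the work on tracial oscillation in simple algebras \cite{FuLin}. The construction of $y$ in the next proof is taken from Thiel \cite[Lemmas 2.1 and 2.2]{Thiel}.

\begin{lem}\label{L:half}
Suppose that $A$ has \textup{(C)}. Let $K\subset T(A)$ be compact, let $\eps>0$, and let $s\in A_+$ be full with $d_\tau(s)\leq\eps$ on $K$. For every positive contraction $e\in M_n(A)$ there is a positive contraction $b\in\her(e)$ such that
$$
d_\tau(b)\leq\tfrac12\tau(e),\qquad \mu_{\tau,b}(\{1\})>\tfrac12\tau(e)-3\eps\qquad(\tau\in K).
$$
\end{lem}

\begin{proof}
With $\Theta$ as in \eqref{E:theta}, put $c=\frac12\Theta(e)$ and $y=\bigoplus_{j\geq1}(c-j)_+$. This sum is finite. For $t>0$, the number of integers $j$ with $1\leq j<t$ lies between $t-1$ and $t$. Since $c\in\her(s)$, this gives
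$$
\tfrac12\tau(e)-d_\tau(s)\leq d_\tau(y)\leq\tfrac12\tau(e)\qquad(\tau\in T(A)).
$$
As $\inf_\tau d_\tau(s)>0$, property (C) yields $y\precsim e\oplus s$. By Dini's theorem and \eqref{E:rordam}, there is a positive $z\in\her(e\oplus s)$ with
$$
\tfrac12\tau(e)-2\eps<d_\tau(z)\leq\tfrac12\tau(e)\qquad(\tau\in K).
$$
Let $z_1\in\her(e)$ and $z_2\in\her(s)$ be the diagonal blocks of $z$. Then $z_1\precsim z\leq2(z_1\oplus z_2)$. Hence $\frac12\tau(e)-3\eps<d_\tau(z_1)\leq\frac12\tau(e)$ on $K$. By Dini's theorem, the lower bound persists for $(z_1-\delta)_+$ with some $\delta>0$. Take $b=\min(1,z_1/\delta)$.
\end{proof}

For a unitary $u\in M_n(A)$ and a compact set $K\subset T(A)$, put
$$
\kappa_K(u)=\sup_{\tau\in K}\mu_{\tau,u}(\{1\}),
$$
with $\kappa_\emptyset=0$. If $\kappa_K(u)<c$, Dini's theorem gives a continuous $g\geq0$ on the circle with $g(1)=1$ and $\sup_K\tau(g(u))<c$. So the condition $\kappa_K(u)<c$ is open in $u$.

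For $0<\eta<1$, let $g_\eta$ be a continuous function from the circle to $[0,1]$ with $g_\eta(1)=1$ which is nonzero exactly on the arc $\{e^{it}:|t|<\eta\}$.

\begin{lem}\label{L:local}
Let $A,K,\eps,s$ be as in Lemma \ref{L:half}. Every unitary $u\in M_n(A)$ is a limit of unitaries $v\in uU_\Delta(M_n(A))$ with $\kappa_K(v)<14\eps$.
\end{lem}

\begin{proof}
Let $e=g_\eta(u)$, and let $E$ be its support projection. By Dini's theorem, for all small $\eta$ we have $\tau(E)\leq\kappa_K(u)+\eps$ on $K$. Choose $b\in\her(e)$ by Lemma \ref{L:half}, and put $v=ue^{i\eta b}$.

Fix $\tau\in K$ and work in the finite von Neumann algebra generated by $M_n(A)$ in the GNS representation. Let $F_u$ and $F_v$ be the projections onto the fixed vectors of $u$ and $v$. The unitary $v$ commutes with $E$ and agrees with $u$ on $1-E$, so $F_v\leq E$.

A vector fixed by both $v$ and $b$ lies in the range of $E$ and satisfies $u\xi=e^{-i\eta}\xi$, so it is zero. Thus $F_v$ and $\chi_{\{1\}}(b)$ are subprojections of $E$ with zero infimum, and
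$$
\tau(F_v)\leq\tau(E)-\mu_{\tau,b}(\{1\})\leq\kappa_K(u)+4\eps-\tfrac12\tau(e).
$$
A vector fixed by $v$ and annihilated by $b$ is fixed by $u$. Hence
$$
\tau(F_v)\leq\tau(F_u)+d_\tau(b)\leq\tfrac32\tau(e).
$$
Averaging these estimates with weights $\frac34$ and $\frac14$ gives $\kappa_K(v)\leq\frac34\kappa_K(u)+3\eps$.

Repeat this step finitely many times, with small values of $\eta$. We find self-adjoint $k\in M_n(A)$, of arbitrarily small norm, with $\kappa_K(ue^{ik})<13\eps$. Put $k'=\Theta(k)\oplus0_{n-1}$ and $v'=ue^{ik}e^{-ik'}$. Then $v'$ lies in $uU_\Delta(M_n(A))$ and is close to $u$. The support of $k'$ has trace at most $\eps$ on $K$. Comparing fixed vectors as above, we get $\kappa_K(v')<14\eps$.
\end{proof}

A Baire category argument now dispenses with the small full element $s$.

\begin{prop}\label{P:spread}
Suppose that $A$ has \textup{(C)} and has no finite dimensional representation. Let $\eps>0$. Every unitary $u\in M_n(A)$ is a limit of unitaries $v\in uU_\Delta(M_n(A))$ with $\kappa_{T(A)}(v)<14\eps$.
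\end{prop}

\begin{proof}
Fix an integer $L\geq2/\eps$. By Proposition \ref{P:glimm}, the $L$-cones generate $A$ as an ideal, so finitely many of them do. Their first elements $a_1,\dots,a_r$ satisfy $d_\tau(a_i)\leq\eps/2$, and $\sum a_i$ is full.

We first reduce to the separable case. Start with a separable unital subalgebra containing the entries of $u$, the ranges of the homomorphisms defining these cones, and elements witnessing that $\sum a_i$ is full. Enlarge it countably many times to obtain a separable $B\subset A$ with the following property. For all integers $k,R$ and all $a,b\in M_k(B)_+$, the infimum of $\|a-x^*bx\|$ over $\|x\|\leq R$ is the same in $M_k(B)$ as in $M_k(A)$. This is possible because the infimum is continuous in $(a,b)$, so only countably many pairs need be treated at each step. Cuntz comparison in $B$ then agrees with that in $A$. Traces of $A$ restrict to traces of $B$. Hence $B$ has (C), and the conclusion for $B$ implies that for $A$. The rest of the proof uses only (C) and the elements $a_i$, so we may assume that $A$ is separable.

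Let $(f_{i,j})_{j\geq1}$ be an approximate unit of the closed ideal generated by $a_i$. Put
$$
K_{i,j}=\{\tau\in T(A):\tau(1-f_{i,j})\leq\eps/4\},\qquad s_{i,j}=a_i+(\tfrac12-f_{i,j})_+.
$$
In a quotient where $a_i$ vanishes, $s_{i,j}$ equals $\frac12$. So $s_{i,j}$ is full. On $K_{i,j}$ we have
$$
d_\tau(s_{i,j})\leq\eps/2+2\tau(1-f_{i,j})\leq\eps.
$$
By Lemma \ref{L:local} and Proposition \ref{P:CU}, each condition $\kappa_{K_{i,j}}(v)<14\eps$ defines a dense open subset of the complete metric space $u\,CU(M_n(A))$. By Baire's theorem, a dense set of $v$ satisfies all of them. Fix such a $v$.

An extreme tracial state $\tau$ generates a factor, in which some $a_i$ is nonzero. The ideal generated by $a_i$ is then weakly dense in this factor, so $\tau\in K_{i,j}$ for large $j$. Thus $\mu_{\tau,v}(\{1\})<14\eps$ for every extreme $\tau$. This function of $\tau$ is affine and upper semicontinuous, so it attains its maximum at an extreme point. Hence $\kappa_{T(A)}(v)<14\eps$. This condition is open, and $uU_\Delta(M_n(A))$ is dense in $u\,CU(M_n(A))$, so the proof is complete.
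\end{proof}

\begin{lem}\label{L:full}
Suppose that $A$ has \textup{(C)} and has no finite dimensional representation. Assume also that at least one of the following holds:
\begin{enumerate}
\item[(a)] every simple quotient of $A$ has a tracial state;
\item[(b)] $A$ has the Global Glimm Property.
\end{enumerate}
Then the unitaries $v\in U_\Delta(A)$ with $1-v$ full are dense in $CU(A)$.
\end{lem}

\begin{proof}
It suffices to approximate a given $u\in U_\Delta(A)$. In case (a), Proposition \ref{P:spread} gives a nearby $v\in U_\Delta(A)$ with $\kappa_{T(A)}(v)<1$. Then $v\neq1$ in every simple quotient, so $1-v$ is full.

In case (b), let $0<\eta<1$ and $e=g_\eta(u)$. Choose a $3$-cone $c_1,c_2,c_3$ in $\her(e)$ such that $(e-\frac12)_+$ lies in the closed ideal generated by $c_1$. Approximating $(e-\frac12)_+$ within $\frac14$ by a finite sum $\sum y_ic_1z_i$, we find $\delta>0$ such that $\|\varrho(c_1)\|\geq\delta$ for every representation $\varrho$ with $\|\varrho(e)\|=1$. Put
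$$
k=\min(1,c_1/\delta)-\min(1,c_2/\delta)\in\her(e),\qquad v=ue^{2i\eta k}\in U_\Delta(A).
$$
Then $\|u-v\|\leq2\eta$.

Suppose that $\varrho(v)=1$ for an irreducible representation $\varrho$, so that $\varrho(u)=e^{-2i\eta\varrho(k)}$. The element $\varrho(k)$ is not invertible, since $kc_3=0$ and $\varrho(c_3)=0$ would force $\varrho(k)=0$. Hence $1\in\Sp(\varrho(u))$ and $\|\varrho(e)\|=1$. It follows that $\|\varrho(k)\|=1$. Extend to $\varrho(A)$ a character of $C^*(1,\varrho(k))$ whose value at $\varrho(k)$ is $\pm1$. The resulting state takes the value $g_\eta(e^{\mp2i\eta})=0$ at $\varrho(e)$. It therefore vanishes on $\her(\varrho(e))$, which contains $\varrho(k)$. This contradiction shows that $1-v$ is full.
\end{proof}

\begin{thm}\label{T:upper}
Let $A$ be a unital $C^*$-algebra with property \textup{(C)} and without finite dimensional representations. Suppose that every simple quotient of $A$ has a tracial state, or that $A$ has the Global Glimm Property. Then $\cel_{CU}(A)\leq2\pi$.
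\end{thm}

\begin{proof}
By Lemma \ref{L:full} and continuity of $\cel$, it suffices to treat $u\in U_\Delta(A)$ with $1-u$ full. Write $u=e^{2\pi ik_1}\cdots e^{2\pi ik_N}$, where $N=2m$ is even, $\|k_j\|<\frac12$ and $\sum\tau(k_j)=0$. The elements $a_j=\frac12+k_j$ satisfy the hypotheses of Lemma \ref{L:log}, and $\sum\tau(a_j)=m$.

\medskip
\emph{Step 1. Choice of a logarithm.} Define $\rho$ on the circle by $\rho(e^{2\pi it})=\min(t,1-t)$ for $0\leq t\leq1$. Since $\rho(u)$ is full, there is $\sigma>0$ with $\tau(\rho(u))\geq5\sigma$ for all $\tau\in T(A)$. Fix $0<\delta<\frac18$ so small that $4N\delta<\sigma$ and $(\rho(u)-2\delta)_+$ is full. Put $\alpha=2\delta$ and $\beta=1-2\delta$.

For every sufficiently small $\eta>0$ there is a self-adjoint $h\in M_N(A)$, with spectrum in $(0,1)$, such that $W=e^{2\pi ih}$ satisfies the following for all $\tau\in T(A)$:
\begin{enumerate}
\item[(i)] $\|W-u\oplus1_{N-1}\|<\eta$;
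\item[(ii)] $|\tau(h)-m|<\sigma$ and $\mu_{\tau,h}(\{\beta\})<\sigma$;
\item[(iii)] $\tau(\rho(W))\geq4\sigma$, and $e=(\rho(W)-2\delta)_+$ is full.
\end{enumerate}
Indeed, take $h_0$ from Lemma \ref{L:log}. Apply Proposition \ref{P:spread} to $e^{2\pi i(h_0-\beta)}$, multiply the resulting unitary by $e^{2\pi i\beta}$, and take the logarithm. If the perturbation is small enough, this gives (i) and (ii). For small $\eta$, (iii) follows from (i), because $\rho(u\oplus1_{N-1})=\rho(u)\oplus0_{N-1}$.

\medskip
\emph{Step 2. An interpolating projection.} For $0\leq t\leq1$,
$$
\chi_{(\beta,1]}(t)\leq t-\min(t,1-t)+4\delta,\qquad
\chi_{(\alpha,1]}(t)\geq t+\min(t,1-t)-4\delta.
$$
Integrating against $\mu_{\tau,h}$, which has total mass $N$, we get
$$
\mu_{\tau,h}((\beta,1])\leq m-2\sigma,\qquad \mu_{\tau,h}((\alpha,1])\geq m+2\sigma.
$$
By (ii) and Dini's theorem, there is $\beta'\in(\beta,1-\delta)$ with $\mu_{\tau,h}([\beta,\beta'])<\sigma$ for all $\tau$. The support of $e$ is $\chi_{(\alpha,\beta)}(h)$, so $d_\tau(e)+\mu_{\tau,h}([\beta',1])\geq m+\sigma$. Lemma \ref{L:interpolate} now gives a projection $q\in M_N(A)$ with
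$$
\chi_{[1-\delta,1]}(h)\leq q\leq\chi_{(\delta,1]}(h).
$$

\medskip
\emph{Step 3. A short path.} Let $h'=\psi(h)$, where $\psi$ is $0$ on $[0,\delta]$, is $1$ on $[1-\delta,1]$, and is linear in between. Then $\|h'-h\|\leq\delta$ and $\|h'-q\|\leq1$. Put
$$
V_t=\exp\big(2\pi i((1-t)q+th')\big),\qquad 0\leq t\leq1.
$$
We have $V_0=1$, $\|V_1-W\|\leq2\pi\delta$ and $\|V_t-V_{t'}\|\leq2\pi|t-t'|$.

Let $E=\chi_{(\delta,1-\delta)}(h)$. Both $q$ and $h'$ commute with $E$, and on $1-E$ both equal the projection $\chi_{[1-\delta,1]}(h)$. Hence $V_t-1=E(V_t-1)E$.

\medskip
\emph{Step 4. Compression to $A$.} Let $P=1\oplus0_{N-1}$. By (i), $\|(W-1)(1-P)\|<\eta$. Also $|W-1|^2\geq4\sin^2(\pi\delta)E$. So $\|E(1-P)\|\leq\eta'/2$, where $\eta'=\eta/\sin(\pi\delta)$. Thus both off-diagonal corners of $V_t$ with respect to $P$ have norm at most $\eta'$. Consequently $v_t=PV_tP\in A$ satisfies
$$
\|1-v_t^*v_t\|\leq\eta'^2,\qquad\|1-v_tv_t^*\|\leq\eta'^2.
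$$
For small $\eta$, the element $w_t=v_t|v_t|^{-1}$ is therefore a unitary within $\eta'^2$ of $v_t$. We have $w_0=1$ and $\|w_1-u\|\leq\eta'^2+2\pi\delta+\eta$.

Fix an integer $L\geq4$, and apply Proposition \ref{P:cel}(2) to the consecutive unitaries $w_{j/L}$. For small $\eta$ this gives
$$
\cel(u)\leq2L\arcsin\Big(\frac\pi L+\eta'^2\Big)+\frac\pi2\big(\eta'^2+2\pi\delta+\eta\big).
$$
Let $\eta\to0$, then $L\to\infty$ and $\delta\to0$. We obtain $\cel(u)\leq2\pi$.
\end{proof}

\begin{thm}\label{T:value}
Let $A$ be a unital $C^*$-algebra satisfying the hypotheses of Theorem \ref{T:upper}. Then $\cel_{CU}(A)=\pi$ if $A$ has real rank zero, and $\cel_{CU}(A)=2\pi$ otherwise. The hypotheses hold in each of the following cases:
\begin{enumerate}
\item $A$ is an $AH$ algebra with slow dimension growth;
\item $A$ is pure and its quasitraces are traces, for instance $A$ is exact and $\cZ$-stable;
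\item $A$ is simple and infinite dimensional, with strict comparison by tracial states.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion combines Theorem \ref{T:main}, Remark \ref{R:sharp} and Theorem \ref{T:upper}. Recall that quasitraces on unital exact algebras are traces \cite{Haagerup}.

(1) The ranks of the $P_{m,j}$ tend to infinity, so $A$ has no finite dimensional representation. By \cite[Theorems 4.6 and 5.1]{Toms}, the radius of comparison of $A_m$ is at most $\max_j\dim X_{m,j}/(2\rank P_{m,j})$. The radius of comparison of the limit is at most the lower limit of these radii \cite[Propositions 3.2.3 and 3.2.4]{BRTTW}. So it is zero, which gives (C). In any nonzero quotient of $A$, the image of each $A_m$ has a tracial state. Extend these to states of the quotient. Any weak$^*$ cluster point is a tracial state.

(2) $A$ has the Global Glimm Property and no finite dimensional representation. Let $a,b$ be as in (C). By almost unperforation and \cite[Proposition 6.2]{ERS}, $a\precsim b$ holds provided that $\lambda([a])<1$ for every functional $\lambda$ on the Cuntz semigroup with $\lambda([b])=1$. Since $b$ is full, such a $\lambda$ is finite and nonzero at the unit. It is therefore a multiple of $d_\tau$ for a quasitrace $\tau$. As $\tau$ is a trace, the required inequality holds.

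(3) Property (C) is part of the hypothesis. The Global Glimm Property follows from Proposition \ref{P:glimm}, applied to hereditary subalgebras.
\end{proof}

\begin{rem}
The alternative between traces on simple quotients and the Global Glimm Property is used only in Lemma \ref{L:full}, to deal with traceless simple quotients. We do not know whether it can be omitted from Theorem \ref{T:upper}.
\end{rem}

\section{Exponential length in the absence of comparison by traces}

We show that property (C) cannot be dropped, and that quasitraces cannot replace traces in it. Both arguments use a version of the quadratic forms which compute the Maslov index (compare \cite{BL}).

Let $a_1,\dots,a_N\in A$ be self-adjoint with spectra in $(0,1)$. Let $S(a_1,\dots,a_N)\in M_N(A)$ be the self-adjoint matrix with diagonal entries $\cot\pi a_j$, with $-i$ everywhere above the diagonal, and with $i$ everywhere below it.

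\begin{lem}\label{L:S}
\begin{enumerate}
\item $S(a_1,\dots,a_N)$ is invertible if and only if $1+e^{2\pi ia_1}\cdots e^{2\pi ia_N}$ is invertible.
\item If the $a_j$ are scalars, the number of negative eigenvalues of $S(a_1,\dots,a_N)$ is within $\frac12$ of $\sum a_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_j=e^{2\pi ia_j}$ and $D=\diag(w_1-1,\dots,w_N-1)$. Let $U$ be the matrix with ones strictly above the diagonal and zeros elsewhere, and let $\xi$ be the column of ones. Since $\cot\pi a_j=i(1+2(w_j-1)^{-1})$, we have
$$
S=2i\big(X^{-1}+\tfrac12\xi\xi^*\big),\qquad X=(D^{-1}-U)^{-1}=D+DUD+DUDUD+\cdots.
$$
Expanding the product of the $w_j=1+(w_j-1)$ gives $\xi^*X\xi=w_1\cdots w_N-1$. Now $S$ is invertible exactly when $1+\frac12X\xi\xi^*$ is, that is, exactly when $1+\frac12\xi^*X\xi$ is. This proves (1).

For (2), consider $S(ta_1,\dots,ta_N)$ for $0<t\leq1$. It is positive definite for small $t$, and its eigenvalues are strictly decreasing in $t$. By (1), it is singular exactly when $t\sum a_j\in\frac12+\mathbb Z$. Its kernel is then one dimensional, since it is a rank one perturbation of an invertible matrix. Counting these crossings gives (2).
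\end{proof}

\begin{thm}\label{T:quasi}
If a unital $C^*$-algebra $B$ has a quasitrace which is not a trace, then $\cel_{CU}(C([0,1],B))=\infty$.
\end{thm}

\begin{proof}
Suppose that $\cel_{CU}(C([0,1],B))<L\pi$ for an even integer $L$. Let $\theta$ be a quasitrace on $B$, and let $d$ be its dimension function on matrices over $B$ \cite{BH}. For a self-adjoint matrix $Y$, put $\nu(Y)=d(Y_-)$. This is constant along continuous paths of invertible self-adjoint matrices. If $x\leq y$, then $x_+\precsim y_+$, because $x_+^3\leq x_+y_+x_+$. It follows that $|\nu(Y)-\nu(Y')|\leq r$ whenever $Y-Y'$ is a scalar matrix of rank at most $r$.

Take self-adjoint $k_1,k_2,k_3\in B$, of norm less than $\frac12$, with $k_1+k_2+k_3=0$. For an even integer $R>0$, the unitary
$$
u(t)=e^{2\pi iRtk_1}e^{2\pi iRtk_2}e^{2\pi iRtk_3}
$$
belongs to $CU(C([0,1],B))$. So $u^*=e^{2\pi ic_1}\cdots e^{2\pi ic_L}$ with $\|c_j\|<\frac12$. Let $S(t)$ be the matrix of the list consisting of $R$ copies each of $\frac12+tk_1$, $\frac12+tk_2$ and $\frac12+tk_3$, followed by $\frac12+c_1(t),\dots,\frac12+c_L(t)$. The corresponding product of exponentials is $1$. By Lemma \ref{L:S}(1), $\nu(S(t))$ is independent of $t$.

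The matrix $S(t)$ differs from the direct sum of its four diagonal blocks by a scalar matrix of rank at most $4$. For $j\leq3$, the $j$-th block lies in $M_R(C^*(1,k_j))$, where $\theta$ restricts to a trace. By Lemma \ref{L:S}(2), the value of $\nu$ on this block is within $\frac12$ of $R(\frac12+t\theta(k_j))$. On the last block, $\nu$ lies in $[0,L]$. Hence
$$
\Big|\nu(S(t))-\tfrac32R-Rt\sum_{j=1}^3\theta(k_j)\Big|\leq L+6.
$$
Comparing $t=0$ with $t=1$ gives $R|\sum\theta(k_j)|\leq2L+12$. Since $R$ is arbitrary, $\sum\theta(k_j)=0$. By homogeneity, $\theta$ is additive on self-adjoint elements, so it is a trace.
\end{proof}

\begin{rem}
The preprint \cite{OpenAI} constructs a unital $C^*$-algebra $B$ with a quasitrace which is not a trace. This quasitrace extends to $B\otimes M_{2^\infty}$. Granting that construction, $C([0,1],B\otimes M_{2^\infty})$ is a $\cZ$-stable algebra with $\cel_{CU}=\infty$. So the condition on quasitraces in Theorem \ref{T:value}(2) cannot be omitted.
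\end{rem}

The last example uses the inductive systems and the Chern class method of Villadsen \cite{Villadsen}. For large exponential length in homogeneous algebras, see Phillips \cite{Phillips94}.

\begin{thm}\label{T:villadsen}
There is a simple unital $AH$ algebra $A$ with $\cel_{CU}(A)=\infty$.
\end{thm}

\begin{proof}
Choose positive integers $d_i$ with $\prod_i d_i/(d_i+1)\geq\frac12$. Let $X_1$ be the Hilbert cube, and put $X_{i+1}=X_i^{d_i}$, $n_1=4$, $n_{i+1}=(d_i+1)n_i$ and $A_i=C(X_i,M_{n_i})$. Define
$$
\phi_{i,i+1}(f)=\diag\big(f\circ p_1,\dots,f\circ p_{d_i},f(x_i)\big),
$$
where the $p_l$ are the coordinate projections. Choose the points $x_j\in X_j$ so that, for each $i$, the coordinates in $X_i$ of the points $x_j$, $j\geq i$, are dense. Then $A=\lim A_i$ is simple. For $j>i$ we have $X_j=X_i^d$, where $dn_i\geq n_j/2$. Up to a permutation, $\phi_{i,j}(f)$ is the direct sum of $f\circ p_1,\dots,f\circ p_d$ and a constant matrix.

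Fix $i$ and write $n_i=2r$, so that $r$ is even. Embed in $X_i$ the Grassmannian $Y$ of $r$-planes in $\bC^{2r}$. Let $q$ be its tautological projection, which we identify with a vector bundle. Extend $(2q-1)/4$ to a self-adjoint $k\in A_i$ with $\|k\|\leq\frac14$ and pointwise trace zero. Then $u=e^{4\pi irk}\in CU(A_i)$.

Suppose that the image of $u$ in $A$ has length less than $L\pi$, with $L$ even. The same then holds in some $A_j$, so $\phi_{i,j}(u)^*=e^{2\pi ic_1}\cdots e^{2\pi ic_L}$ with $\|c_l\|<\frac12$. Let $S$ be the matrix of the list consisting of $2r$ copies of $\frac12+\phi_{i,j}(k)$, followed by $\frac12+c_1,\dots,\frac12+c_L$. By Lemma \ref{L:S}(1), $S$ is invertible. Its negative spectral bundle $V_-$ is trivial, because $X_j$ is contractible.

Let $S'$ be the corner of $S$ given by the first $2r$ terms, and restrict everything to $Y^d$. Write $q_l=q\circ p_l$ and $q_l^\perp=1-q_l$. The element $\frac12+k$ equals $\frac34$ on $q$ and $\frac14$ on $q^\perp$. By Lemma \ref{L:S}(2), the negative spectral subspaces of $S'$ form a bundle
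$$
V\cong\bigoplus_{l=1}^d\Big(\frac{3r}{2}\,q_l\oplus\frac r2\,q_l^\perp\Big)\oplus(\text{trivial})
\cong\bigoplus_{l=1}^d r\,q_l\oplus(\text{trivial}).
$$
Since $S$ is negative definite on $V$, orthogonal projection embeds $V$ in $V_-$. By Cauchy interlacing, the quotient $V'=V_-/V$ has rank at most $Ln_j$. Its total Chern class is
$$
c(V')=c(V)^{-1}=\prod_{l=1}^dc(q_l^\perp)^r.
$$
By Pieri's formula, $c_r(q^\perp)^r$ is the class of a point in $Y$. So the Chern class of $V'$ of degree $r^2d$ is nonzero, and
$$
r^2d\leq Ln_j\leq4Lrd.
$$
Thus $L\geq r/4$. Since $r\to\infty$ as $i\to\infty$, we conclude that $\cel_{CU}(A)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APTV} R. Antoine, F. Perera, H. Thiel and E. Vilalta, \emph{Pure $C^*$-algebras}, arXiv:2406.11052.

\bibitem{BL} J. Barge and J. Lannes, \emph{Suites de Sturm, indice de Maslov et p\'eriodicit\'e de Bott}, Progr. Math. 267, Birkh\"auser, 2008.

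\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on $C^*$-algebras}, J. Funct. Anal. 45 (1982).

\bibitem{BRTTW} B. Blackadar, L. Robert, A. Tikuisis, A. Toms and W. Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{BP1} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

\bibitem{BP2} L. G. Brown and G. K. Pedersen, \emph{Ideal structure and $C^*$-algebras of low rank}, Math. Scand. 100 (2007).

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, \emph{Classification of reduced free products of nuclear $C^*$-algebras}, arXiv:2610.36459.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago, \emph{The cone of lower semicontinuous traces on a $C^*$-algebra}, Amer. J. Math. 133 (2011).

\bibitem{FuLin} X. Fu and H. Lin, \emph{Tracial oscillation zero and stable rank one}, Canad. J. Math. 77 (2025).

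\bibitem{Haagerup} U. Haagerup, \emph{Quasitraces on exact $C^*$-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem{LLR} C. G. Li, L. Li and I. Vel\'azquez Ruiz, \emph{$C^*$ exponential length of commutators unitaries in $AH$ algebras}, arXiv:1807.09018.

\bibitem{Lin1} H. Lin, \emph{Exponential rank of $C^*$-algebras with real rank zero and the Brown--Pedersen conjectures}, J. Funct. Anal. 114 (1993).

\bibitem{Lin2} H. Lin, \emph{Exponential rank and exponential length for $\cZ$-stable simple $C^*$-algebras}, arXiv:1301.0356.

\bibitem{OpenAI} OpenAI, \emph{A counterexample to Kaplansky's quasitrace conjecture and failure of tensor-product stable finiteness}, preprint, September 2026, github.com/openai/math.

\bibitem{PanWang} Q. Pan and K. Wang, \emph{About the bound of the $C^*$ exponential length}, arXiv:1212.6809.

\bibitem{Phillips94} N. C. Phillips, \emph{How many exponentials?}, Amer. J. Math. 116 (1994).

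\bibitem{Phillips95} N. C. Phillips, \emph{Exponential length and traces}, Proc. Roy. Soc. Edinburgh Sect. A 125 (1995).

\bibitem{Phillips02} N. C. Phillips, \emph{Real rank and exponential length of tensor products with $\mathcal O_\infty$}, J. Operator Theory 47 (2002).

\bibitem{Ringrose} J. R. Ringrose, \emph{Exponential length and exponential rank in $C^*$-algebras}, Proc. Roy. Soc. Edinburgh Sect. A 121 (1992).

\bibitem{RR} L. Robert and M. R{\o}rdam, \emph{Divisibility properties for $C^*$-algebras}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem{Rordam92} M. R{\o}rdam, \emph{On the structure of simple $C^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992).

\bibitem{Rordam04} M. R{\o}rdam, \emph{The stable and the real rank of $\cZ$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Thiel} H. Thiel, \emph{Ranks of operators and pureness of $C^*$-algebras}, arXiv:2610.06761.

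\bibitem{TV} H. Thiel and E. Vilalta, \emph{The Global Glimm Property}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Toms} A. S. Toms, \emph{Comparison theory and smooth minimal $C^*$-dynamics}, Comm. Math. Phys. 289 (2009).

\bibitem{Villadsen} J. Villadsen, \emph{Simple $C^*$-algebras with perforation}, J. Funct. Anal. 154 (1998).

\end{thebibliography}

\end{document}
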